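# Abnormal singular foliations and the Sard property: a short proof by closed forms and recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belotto da Silva, Parusiński and Rifford associated an abnormal singular foliation with every smooth bracket-generating distribution, and deduced the Sard conjecture for generic distributions of corank one. We give short proofs of both of their main theorems and of the three corollaries. The generators of the foliation are dual to closed forms, genericity is a condition on first jets, and the Sard property follows from Poincaré recurrence. The proof removes two hypotheses. In particular, it gives the minimal rank Sard property for every smooth bracket-generating distribution of rank three.

## 1. Statements

### Setting

Let $M$ be a connected manifold of dimension $n\ge3$, and let $\Delta\subset TM$ be a bracket-generating distribution of rank $m<n$. Both are of class $\mathcal C$, which is either $C^\infty$ or $C^\omega$. The nonzero annihilator
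$$N=\Delta^\perp=\{(x,p)\in T^*M:\ p\ne0,\ p|_{\Delta_x}=0\}$$
has dimension $\ell=2n-m$. Write $\pi:N\to M$ for the projection, $N_x$ for its fibres, and $\sigma_\lambda(x,p)=(x,\lambda p)$, $\lambda\ne0$, for the dilations. Let $\omega$ be the restriction to $N$ of the canonical symplectic form, and put
$$K_a=\ker\omega_a,\qquad k(a)=\dim K_a,\qquad R=\{a\in N:\ k(a)\le1\}.$$
The function $k$ is upper semicontinuous, so $R$ is open. Since $\omega$ has even rank, $k\equiv\ell\equiv m \pmod 2$.

A *characteristic curve* is an absolutely continuous $\psi:[0,1]\to N$ with $\dot\psi\in K_\psi$ almost everywhere. A *horizontal path* is a $W^{1,2}$ path $\gamma:[0,1]\to M$ tangent to $\Delta$. An *abnormal lift* of $\gamma$ is a characteristic curve projecting to $\gamma$. We use the classical characterization of Hsu [H], [Mo, Ch. 5]:

> A nonzero covector at $\gamma(1)$ annihilates the image of the differential of the endpoint map at $\gamma$ if and only if it is the endpoint of an abnormal lift of $\gamma$.

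Thus $\gamma$ is *singular* when some point of $N_{\gamma(1)}$ is such an endpoint. It has *minimal rank*, meaning that the differential has rank $m$, when every point of $N_{\gamma(1)}$ is one.

The *Sard property* says that, for each $x\in M$, the endpoints of the singular paths starting at $x$ form a Lebesgue null set. The *minimal rank Sard property* says the same for paths of minimal rank. In corank one the two properties coincide.

Call a subset of a manifold *thin* if it is covered by countably many smooth embedded hypersurfaces. In $N$, this is what [BPR1] calls countably smoothly $(2n-m-1)$-rectifiable. Thin sets are null.

### Results

**Theorem A.** *There are an open dense set $\mathcal S_0\subset N$ and an integrable singular distribution $\mathcal F$ on $N$, both invariant under dilations, with the following properties.*

1. *On $\mathcal S_0$ we have $\mathcal F=K$. Its rank there is locally constant, congruent to $m$ modulo $2$, and at most $m-2$.*
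2. *On $\Sigma=N\setminus\mathcal S_0$ we have $\mathcal F=0$.*
3. *An abnormal lift $\psi$ of a horizontal path, with $\psi^{-1}(\Sigma)$ null, is $\mathcal F$-horizontal: it is $W^{1,2}$ and tangent to $\mathcal F$ almost everywhere. A horizontal path with an $\mathcal F$-horizontal lift is singular.*
4. *Each point of $M$ has a neighbourhood $V$ such that, on $N_V=\pi^{-1}(V)$, finitely many vector fields of class $\mathcal C$ span $\mathcal F$ at every point. They vanish on $\Sigma$, are homogeneous in $p$, and preserve a common volume form $\mu$ of class $\mathcal C$. If $\mathcal F$ has rank at most one, a single field suffices.*
5. *If $\Delta$ belongs to a certain residual set of rank $m$ distributions, for the Whitney $C^\infty$ topology, then $\Sigma$ is thin and $\mathcal F|_{\mathcal S_0}$ has rank $0$ for even $m$ and rank $1$ for odd $m$.*

Here *integrable* means that $N$ is partitioned into connected immersed submanifolds whose tangent spaces are given by $\mathcal F$.

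A field $Y$ in (4) has *controlled divergence* in the sense of [BPR1]. Indeed, any positive density of class $\mathcal C$ on $N_V$ has the form $e^g|\mu|$, and the divergence of $Y$ with respect to it is $Y(g)\in Y\cdot\mathcal C(N_V)$.

**Theorem B.** *For every $x\in M$, the endpoints of the minimal rank paths starting at $x$ meet $\pi(R)$ in a null set.*

**Corollary C.** *The minimal rank Sard property holds in each of the following cases:*

* (a) *$\mathcal F|_{\mathcal S_0}$ has rank $0$ or $1$, and $\Sigma$ is null;*
* (b) *$m\le3$;*
* (c) *$\Delta$ belongs to the residual set of Theorem A(5).*

*In each case, if $\Delta$ has corank one, the Sard property holds.*

### Previous work and what is new

Theorem A is [BPR1, Theorem 1.1], except that controlled divergence is obtained there only when $\mathcal F$ has constant rank on $\mathcal S_0\cap N_V$. We do not need that hypothesis.

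The corank one cases of (a), (b) and (c) are Theorem 1.3 and Corollaries 1.4 and 1.5 of [BPR1]. Case (c) in arbitrary corank is their Corollary 1.6, whose proof also uses the genericity theorem of Chitour, Jean and Trélat [CJT]. For analytic distributions, (a) and (b) were proved in [BPR2] by subanalytic geometry. To my knowledge, (a) and the rank three case of (b) are new for smooth distributions of higher corank.

The words "minimal rank" cannot be removed from (b). Lerario, Rizzi and Tiberio [LRT] disproved the general smooth Sard conjecture with a rank two distribution on $\mathbb R^4$, and Wang and Zelenko [WZ] gave an equiregular counterexample.

The main contribution here is the proof. The only earlier proof I know of the smooth theorems is that of [BPR1], and we replace each of its three substantial steps.

| Step | In [BPR1] | Here |
|---|---|---|
| Generators (§§3.2, 4.2, B.1, B.2) | Identities for Pfaffian minors and their derivatives, the Jacobi identity, successive restrictions to hypersurfaces | The form $\omega^r\wedge df_1\wedge\dots\wedge df_{c-1}$ is closed |
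| Genericity (§§4.3, B.3) | Jets of order at least $n+2$, formal Goh matrices, semialgebraic normal forms, an inductive codimension estimate | One nonzero polynomial on first jets |
| Sard property (§5, Appendix A) | Projection of the generators to $M$, localization near a singular point, length and volume estimates | Poincaré recurrence on $N$ |

Some ingredients come from earlier work. Divergence was brought into this problem in [ZZ] and [BR]. Lifting minimal rank paths to whole fibres of $N$, in order to use an invariant transverse volume, is the strategy of [BPR2]. Defining a characteristic vector field by contraction with a volume form is classical; see [JZ]. Lemma 1 is a step in the usual proof of Sard's theorem [Mi, §3].

Besides Hsu's characterization and basic differential geometry, we use two textbook theorems.

* **Thom transversality** ([EM, §2.3]; see also [GG, II.4.9]). Let $W$ be a submanifold of the space of $1$-jets of sections of a smooth fibre bundle. The sections whose $1$-jet extension is transverse to $W$ form a residual set in the Whitney $C^\infty$ topology.
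* **Poincaré recurrence.** If a continuous self-map of a compact metric space preserves a finite Borel measure, then almost every point is the limit of a subsequence of its iterates.

## 2. The foliation: proof of A(1)–(3)

A smooth function is *flat* at a point if its Taylor series there is zero.

**Lemma 1.** *The zeros of a smooth function $f$ at which $f$ is not flat form a thin set.*

*Proof.* In a chart, a zero of order $j$ lies on one of the hypersurfaces $\{\partial^\beta f=0,\ d(\partial^\beta f)\ne0\}$ with $|\beta|=j-1$. Use countably many charts. ∎

Call coordinates $x$ on an open set $V\subset M$ *adapted* if $dx_1,\dots,dx_m$ are independent on $\Delta$. Any chart becomes adapted near a given point after a permutation of its coordinates. In an adapted chart, $\Delta$ has a unique frame of the form
$$X_i=\partial_i+\sum_{\nu>m}A_i^\nu\,\partial_\nu,\qquad 1\le i\le m,$$
and
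$$[X_i,X_j]=\sum_{\nu>m}B_{ij}^\nu\,\partial_\nu,\qquad B_{ij}^\nu=X_iA_j^\nu-X_jA_i^\nu .$$

The manifold $N_V$ is cut out by the independent functions $h_i=\langle p,X_i\rangle$. It has coordinates
$$z=(x_1,\dots,x_n,p_{m+1},\dots,p_n)\in V\times(\mathbb R^{n-m}\setminus0).$$
The Hamiltonian fields $\vec h_i$ project to $X_i$ and form a basis of the symplectic orthogonal of $TN$. The kernel $K$ is the intersection of this orthogonal with $TN=\bigcap_j\ker dh_j$. Since $dh_j(\vec h_i)=\langle p,[X_i,X_j]\rangle$, we obtain the usual description by the Goh matrix $G$:
$$K=\Big\{\sum_i u_i\vec h_i:\ Gu=0\Big\},\qquad G_{ij}=\sum_{\nu>m}p_\nu B_{ij}^\nu . \tag{2.1}$$
In particular, $k=m$ where $G=0$, and $k\le m-2$ elsewhere.

**Lemma 2.** *The set $Z=\{y\in M:\ k=m\text{ on all of }N_y\}$ is thin.*

*Proof.* In an adapted chart, $Z$ is the common zero set of the $B_{ij}^\nu$. If all these functions were flat at $y$, every iterated bracket of the $X_i$ of length at least two would vanish at $y$. This contradicts bracket generation. Now apply Lemma 1. ∎

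Define
$$\mathcal S_0=\{a\in N:\ k\text{ is constant near }a\},\qquad
\mathcal F=\begin{cases}K&\text{on }\mathcal S_0,\\ 0&\text{on }\Sigma=N\setminus\mathcal S_0.\end{cases}$$
The set $\mathcal S_0$ is open. It is dense because, in any nonempty open set, the points where $k$ attains its minimum form a nonempty open subset. Both $\mathcal S_0$ and $\mathcal F$ are invariant under dilations, since $\sigma_\lambda^*\omega=\lambda\omega$.

Over each component of $\mathcal S_0$, the kernel $K$ is a subbundle. If $\xi,\eta$ are local sections of $K$ and $\zeta$ is any vector field, then
$$0=d\omega(\xi,\eta,\zeta)=-\omega([\xi,\eta],\zeta).$$
So $K$ is involutive there. Its Frobenius leaves, together with the individual points of $\Sigma$, integrate $\mathcal F$.

Suppose that $k=m$ on a nonempty open set $U\subset N$. As $G$ is linear in $p$, the open set $\pi(U)$ is contained in $Z$, contrary to Lemma 2. Hence $k\le m-2$ on $\mathcal S_0$. This proves (1) and (2).

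Let $\psi$ be an abnormal lift of a horizontal path $\gamma$. By (2.1), locally $\dot\psi=\sum u_i\vec h_i(\psi)$, where $\dot\gamma=\sum u_iX_i(\gamma)$. So $\psi$ is $W^{1,2}$. Assertion (3) follows because $\mathcal F=K$ off $\Sigma$ and $\mathcal F\subset K$ everywhere. ∎

## 3. The generators: proof of A(4)

The following lemma holds on any $\ell$-manifold with a closed $2$-form $\omega$ and a volume form $\mu$. As before, $K=\ker\omega$ and $k=\dim K$.

**Lemma 3.** *Write $\ell=2r+c$ with $c\ge1$. For a tuple of functions $f=(f_1,\dots,f_{c-1})$, which is empty if $c=1$, define a vector field $Y_f$ by*
$$\iota_{Y_f}\mu=\omega^r\wedge df_1\wedge\dots\wedge df_{c-1}. \tag{3.1}$$

* (a) *$Y_f$ preserves $\mu$.*
* (b) *$Y_f(a)=0$ if $k(a)>c$.*
* (c) *Suppose that $k(a)=c$, and let the $f_i$ range over a set of functions whose differentials span the cotangent space at $a$. Then the vectors $Y_f(a)$ span $K_a$.*

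*Proof.* The right side of (3.1) is closed, so $L_{Y_f}\mu=d\iota_{Y_f}\mu=0$. If $k(a)>c$, then $\omega_a$ has rank less than $2r$, so $\omega_a^r=0$. This proves (a) and (b).

If $k(a)=c$, choose a basis $e_1,\dots,e_\ell$ of the tangent space such that $e_{2r+1},\dots,e_\ell$ span $K_a$. In the dual basis, $\omega_a^r$ is a nonzero multiple of $e^1\wedge\dots\wedge e^{2r}$. The right sides of (3.1) therefore span the same space as the monomials of degree $\ell-1$ that omit one $e^j$ with $j>2r$. These monomials are nonzero multiples of the forms $\iota_{e_j}\mu$, $j>2r$. ∎

Take a connected adapted chart $V$, and put $\mu=dz_1\wedge\dots\wedge dz_\ell$ on $N_V$. For each value $c$ of $k$ on $\mathcal S_0\cap N_V$, let
$$U_c=\mathcal S_0\cap N_V\cap\{k=c\}.$$
This set is open and invariant under dilations. We construct finitely many fields that span $K$ on $U_c$ and vanish outside $U_c$. The union of these families then spans $\mathcal F$.

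**The smallest value.** Let $c=\min_{N_V}k$. The set $N_V\cap\{k=c\}$ is open, so it equals $U_c$. If $c=0$, take the zero field. Otherwise take the fields (3.1) with $f_i\in\{z_1,\dots,z_\ell\}$. They are of class $\mathcal C$, and Lemma 3 shows that they span $K$ on $U_c$ and vanish elsewhere.

If $\mathcal F$ has rank at most one, parity excludes any other value of $c$, and we have used a single field.

No other value occurs in the analytic case either. Indeed, $U_c$ is the set where the analytic form $\omega^{(\ell-c)/2}$ is nonzero, and by dilation invariance it meets every component of $N_V$. So it is dense in $N_V$.

**The other values, in the smooth case.** Here $c\ge2$ by parity. Every open subset of a manifold is the positivity set of a smooth nonnegative function. Applying this on $N_V/\mathbb R^*=V\times\mathbb{RP}^{n-m-1}$ gives a smooth dilation-invariant function $\chi\ge0$ on $N_V$ with $\{\chi>0\}=U_c$. Take the fields (3.1) with
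$$f_i\in\{\chi,\ \chi z_1,\dots,\chi z_\ell\}.$$
Outside $U_c$ both $\chi$ and $d\chi$ vanish, so these fields vanish. On $U_c$ the differentials of the listed functions span the cotangent space, since $\chi\,dz_j=d(\chi z_j)-z_j\,d\chi$. So the fields span $K$ there.

All the fields constructed preserve $\mu$, by Lemma 3(a). Under dilations, $\mu$ is homogeneous of degree $n-m$, $\omega$ of degree $1$, and each $f_i$ of degree $0$ or $1$. By (3.1), each $Y_f$ is homogeneous. ∎

## 4. Genericity: proof of A(5)

Distributions of rank $m$ are sections of the Grassmann bundle $\mathrm{Gr}_m(TM)$. A chart $x$ of $M$ gives a chart $(x,A,A')$ on the space of their $1$-jets, defined where $dx_1,\dots,dx_m$ are independent on the $m$-plane. Here $A=(A_i^\nu)$ and $A'=(\partial_jA_i^\nu)$. Fix countably many such charts covering the jet space.

Let $s=\lfloor m/2\rfloor$. By (2.1), the determinant of the upper left $2s\times2s$ block of $G$ is a polynomial $P(A,A',p)$, where $p=(p_{m+1},\dots,p_n)$. Wherever $P\ne0$ we have $k\le1$. The polynomial
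$$Q(A,A')=P\big(A,A',(0,\dots,0,1)\big)$$
is not identically zero. To see this, take $A^n_{2i}=x_{2i-1}$ for $1\le i\le s$, and all other $A_i^\nu=0$. The block is then the standard symplectic matrix, so $Q=1$.

A nonzero polynomial is nowhere flat. By Lemma 1, the set $\{Q=0\}$ in each jet chart is covered by countably many hypersurfaces. By Thom's theorem, the distributions $\Delta$ for which $j^1\Delta$ is transverse to all these hypersurfaces, in all the chosen charts, form a residual set. Fix such a $\Delta$.

Let $V\subset M$ be the preimage of one of the jet charts under $j^1\Delta$. The transverse preimage of a hypersurface is a hypersurface or is empty. Hence
$$D=\{x\in V:\ Q(j^1\Delta(x))=0\}$$
is thin, and so is $\pi^{-1}(D)$. Over $V\setminus D$, the function $(x,p)\mapsto P(j^1\Delta(x),p)$ is a nonzero polynomial on each fibre. It is therefore nowhere flat, and its zero set is thin by Lemma 1.

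The countably many sets $V$ cover $M$, so $N\setminus R$ is thin. On the open dense set $R$, parity forces $k=0$ if $m$ is even and $k=1$ if $m$ is odd. Consequently $\mathcal S_0=R$. This completes the proof of Theorem A. ∎

## 5. The Sard property

**Lemma 4.** *Let $Y$ be a smooth vector field preserving a volume form, with local flow $\phi_t$. Consider the points $a$ such that $\phi_t(a)$ exists for all $t\ge0$ and converges, as $t\to+\infty$, to a point other than $a$. These points form a null set.*

*Proof.* For a compact set $C$, let $C^+$ be the set of points whose forward orbit exists for all time and stays in $C$. An orbit that stays in a compact set cannot cease to exist in finite time. Continuity of the flow thus shows that $C^+$ is closed, hence compact.

The map $\phi_1$ sends $C^+$ injectively onto a subset of $C^+$ of the same finite volume. It is therefore a measure-preserving self-map of $C^+$, and almost every point of $C^+$ is recurrent.

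The points in the statement are not recurrent. Each of them belongs to $C^+$ for some member $C$ of a fixed countable exhaustion by compact sets. ∎

**Proposition 5.** *Let $\omega$ be a smooth closed $2$-form on any manifold $N$, and let $R=\{\dim\ker\omega\le1\}$. Let $L\subset N$ be a submanifold of codimension at least two. The points of $R$ that can be joined to $L$ by a characteristic curve form a null set.*

The curves in this statement are allowed to leave $R$.

*Proof.* Let $\psi$ be a characteristic curve with $\psi(0)=a\in R$ and $\psi(1)\in L$.

If $\dim N$ is even, then $\ker\omega=0$ on the open set $R$. So $\psi^{-1}(a)$ is open and closed in $[0,1]$, and $a$ belongs to the null set $L$.

Now let $\dim N=2r+1$. Curves lift to the orientation double cover, and null sets project to null sets. We may therefore assume that $N$ has a volume form $\mu$. Define $Y$ by
$$\iota_Y\mu=\omega^r .$$
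By Lemma 3 with $c=1$, the field $Y$ preserves $\mu$, spans the line $\ker\omega$ on $R$, and vanishes outside $R$. Let $\phi$ be its local flow, and let $(\alpha,\beta)$ be the maximal interval of existence of the orbit of $a$.

Until $\psi$ first leaves $R$, we have $\dot\psi=u\,Y(\psi)$ with $u$ locally integrable. Integrating in flow boxes gives
$$\psi(t)=\phi_{\tau(t)}(a),\qquad \tau(t)=\int_0^tu\ \in(\alpha,\beta).$$

*Case 1: $\psi$ stays in $R$.* Then $a=\phi_{-\tau(1)}(\psi(1))$ lies in the image of the smooth map $(t,b)\mapsto\phi_t(b)$, defined on an open subset of $\mathbb R\times L$. This image is null, since $1+\dim L<\dim N$.

*Case 2: $\psi$ first leaves $R$ at a time $T\in(0,1]$.* Then $b=\psi(T)$ is a zero of $Y$, so it is not on the orbit of $a$. Hence $\tau(t)$ has no accumulation point in $(\alpha,\beta)$ as $t\uparrow T$. Being continuous, $\tau$ tends to $\alpha$ or to $\beta$.

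Suppose that it tends to $\beta$. For each $t<T$, the intermediate value theorem gives
$$\{\phi_s(a):\ \tau(t)\le s<\beta\}\subset\psi([t,T)).$$
Thus $\phi_s(a)\to b\ne a$ as $s\uparrow\beta$, which also forces $\beta=+\infty$. So $a$ belongs to the null set of Lemma 4 for $Y$. If $\tau$ tends to $\alpha$, the same argument puts $a$ in the null set of Lemma 4 for $-Y$.

In all cases, $a$ belongs to one of three null sets that do not depend on $\psi$. ∎

**Proof of Theorem B.** Let $E$ be the set of endpoints of the minimal rank paths starting at $x$. Every point of $\pi^{-1}(E)$ is joined by a characteristic curve to the fibre $N_x$, which has codimension $n\ge2$. By Proposition 5, $\pi^{-1}(E)\cap R$ is null.

The open set $R$ is a countable union of nonempty open boxes $U\times U'$ in local trivializations of $\pi$, with $U\subset M$. Each set $(E\cap U)\times U'$ is null, so $E\cap U$ is null by Fubini's theorem. The sets $U$ cover $\pi(R)$. ∎

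**Proof of Corollary C.** By Theorem B, it suffices to show that $M\setminus\pi(R)$ is null.

In case (a), $\mathcal S_0\subset R$, so $\pi^{-1}(M\setminus\pi(R))$ is contained in the null set $\Sigma$. Fubini's theorem gives the claim.

In case (b), $k\ne m$ implies $k\le m-2\le1$. So $M\setminus\pi(R)$ is contained in the thin set $Z$ of Lemma 2.

Case (c) follows from (a) and Theorem A(5). Finally, in corank one every singular path has minimal rank. ∎

## References

Theorem and section numbers for [BPR1] refer to the arXiv version.

[BPR1] A. Belotto da Silva, A. Parusiński, L. Rifford, *Abnormal singular foliations and the Sard conjecture for generic co-rank one distributions*, Rev. Mat. Iberoam. 41 (2025), 1599–1628; arXiv:2310.20284.

[BPR2] A. Belotto da Silva, A. Parusiński, L. Rifford, *The analytic minimal rank Sard conjecture*, arXiv:2208.01392.

[BR] A. Belotto da Silva, L. Rifford, *The Sard conjecture on Martinet surfaces*, Duke Math. J. 167 (2018), 1433–1471.

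[CJT] Y. Chitour, F. Jean, E. Trélat, *Genericity results for singular curves*, J. Differential Geom. 73 (2006), 45–73.

[EM] Y. Eliashberg, N. Mishachev, *Introduction to the h-Principle*, Amer. Math. Soc., 2002.

[GG] M. Golubitsky, V. Guillemin, *Stable Mappings and Their Singularities*, Springer, 1973.

[H] L. Hsu, *Calculus of variations via the Griffiths formalism*, J. Differential Geom. 36 (1992), 551–589.

[JZ] B. Jakubczyk, M. Zhitomirskii, *Distributions of corank 1 and their characteristic vector fields*, Trans. Amer. Math. Soc. 355 (2003), 2857–2883.

[LRT] A. Lerario, L. Rizzi, D. Tiberio, *A sub-Riemannian endpoint map with no regular values*, arXiv:2609.05991.

[Mi] J. Milnor, *Topology from the Differentiable Viewpoint*, University Press of Virginia, 1965.

[Mo] R. Montgomery, *A Tour of Subriemannian Geometries, Their Geodesics and Applications*, Amer. Math. Soc., 2002.

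[WZ] B. Wang, I. Zelenko, *An equiregular counterexample to the Sard conjecture for sub-Riemannian endpoint maps*, arXiv:2610.24080.

[ZZ] I. Zelenko, M. Zhitomirskii, *Rigid paths of generic 2-distributions on 3-manifolds*, Duke Math. J. 79 (1995), 281–307.
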